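\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\KK}{\mathbf K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\id}{\mathbf{id}}
\DeclareMathOperator{\Mat}{\mathsf{Mat}}
\DeclareMathOperator{\Net}{\mathsf{Net}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\QCA}{QCA}
\DeclareMathOperator{\Circ}{Circ}

\begin{document}
\title{Invertible subalgebras and QCA on a fixed lattice of qudits}
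\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haah identified the Brauer group of invertible subalgebras on $\ZZ^{d-1}$ with the group of quantum cellular automata (QCA) on $\ZZ^d$ modulo blending and shifts. Later work replaced these relations by finite depth circuits, using ancillas of unbounded dimension. We express the group of QCA modulo circuits on a fixed lattice of qudits, with no ancillas, in terms of Brauer groups. The result holds in every dimension, for periodic QCA and for QCA with finitely many local rules. The group is the direct sum of a Brauer group in dimension $d-1$ and a rational vector space, built from the lower Brauer groups and the periodic or uniformly finite homology of $\ZZ^d$. For arbitrary QCA we prove that boundedly many ancillary qudits per site do not change the group, and we place the group in a short exact sequence.
\end{abstract}
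\maketitle

A quantum cellular automaton (QCA) on $\ZZ^d$ is an automorphism of the local operator algebra that enlarges supports by a bounded distance. Cutting it along a hyperplane exposes an invertible subalgebra on $\ZZ^{d-1}$. Haah~\cite[Thm.~3.15]{Haah} proved that this gives an isomorphism from QCA modulo blending and shifts onto the Brauer group of invertible subalgebras. By the work of Ji and Yang~\cite{JY} and Ludewig~\cite{Lud}, for $d\ge2$ the same group classifies QCA modulo finite depth circuits, provided that the dimension of the ancillas may grow without bound across the lattice. The proviso matters. With such ancillas even the translation of the square lattice is a circuit.

In this paper we fix a qudit of dimension $p\ge 2$ at each site, allow no ancillas, and divide by circuits alone. Let $P$ be the set of prime factors of $p$, and let $\Br_P$ be Haah's Brauer group formed with local dimensions that are products of primes in $P$. Our main result~(\ref{thm:main}) is that for every $d\ge2$,
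\begin{equation}\label{eq:main}
\frac{\QCA(\ZZ^d,p)}{\Circ(\ZZ^d,p)}\;\cong\;\Br_P(\ZZ^{d-1})\;\oplus\;\big(H_1\otimes\ZZ^{(P)}\big)\;\oplus\;\bigoplus_{k=3}^{d-1}H_k\otimes\Br_P(\ZZ^{k-1}),
\end{equation}
where $\ZZ^{(P)}$ is free abelian on $P$. This holds in two regimes. In the first, QCA and circuits are periodic, and $H_k=\QQ^{\binom dk}$. In the second, they have finitely many local rules, arranged in an arbitrary pattern, and $H_k$ is the uniformly finite homology~\cite{BW} of $\ZZ^d$. The second regime contains every periodic QCA, every Clifford QCA, and every circuit over a finite gate set. The first summand of~\eqref{eq:main} is the class of the boundary algebra, and the second consists of the shifts. Informally, the others record $k$-dimensional QCA laid along $k$-cycles. For example, periodic qubit QCA on $\ZZ^3$ modulo periodic circuits form the group $\Br_{\{2\}}(\ZZ^2)\oplus\QQ^3$.

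The flow of a shift was introduced in one dimension in~\cite{GNVW}, and it classifies QCA in two dimensions~\cite{FH}. Kwan, Long, and Haah~\cite{KLH} extend the correspondence of~\cite{Haah} to fermions and to uniformly bounded ancillas. Periodic Clifford QCA have been classified modulo Clifford circuits and shifts~\cite{HaahCl}; see also~\cite{YangCl}. I know of no earlier result of the form~\eqref{eq:main} for general gates and $d\ge3$. Two ingredients of the proof are known. The delooping in~\ref{prop:deloop} is that of~\cite{JY,Lud}, modelled on~\cite{PW}, and the removal of ancillas from a circuit in~\ref{lem:remove} is due to Freedman, Haah, and Hastings~\cite{FHH}. We prove both in the form we need. The main new steps are an exact sequence that uses all parallel cuts at once~(\ref{thm:exact}), a compression of any class onto one qudit per site~(\ref{lem:dilute}), and a splitting that resolves all the extension problems~(\ref{lem:split}).

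We set up the regimes in~\S\ref{sec:setup} and assemble the Brauer groups into a spectrum in~\S\ref{sec:brauer}. The exact sequence is proved in~\S\ref{sec:boundary}, and ancillas are removed in~\S\ref{sec:ancilla}. These sections also apply to QCA with infinitely many local rules. We derive~\eqref{eq:main} and its consequences in~\S\ref{sec:class}, and we say in~\S\ref{sec:discussion} what is left open.

\section{Setup}\label{sec:setup}

Fix a nonempty set $P$ of primes. Every local dimension will be a product of primes in $P$. For a local dimension assignment $q$ and a set $U$ of sites, $\Mat(U,q)$, or $\Mat(U)$, is the algebraic tensor product of the $q(s)\times q(s)$ matrix algebras over $s\in U$. A map has {\bf spread} $\ell$ if it sends every operator $a$ to one supported within distance $\ell$ of $\Supp(a)$.

\begin{definition}[\cite{Haah}]
A unital $*$-subalgebra $A\subseteq\Mat(X,q)$ with commutant $A'$ is {\bf invertible} if, for some $\ell$, each $z\in\Mat(X,q)$ is a finite sum of products $ab$ with $a\in A$ and $b\in A'$ supported within distance $\ell$ of $\Supp(z)$.
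\end{definition}

We use the following facts from~\cite[2.2, 2.5--2.7]{Haah}. If $A$ is invertible, then so is $A'$, and multiplication $A\otimes A'\to\Mat(X,q)$ is bijective. The algebra $A$ has trivial center and is generated by elements of bounded diameter. If $a\in A$ and $s\in\Supp(a)$, then some element of $A$ supported within distance $\ell$ of $s$ fails to commute with $a$.

An {\bf isomorphism} of invertible subalgebras will mean a $*$-isomorphism of bounded spread. By the last fact, its inverse also has bounded spread. A {\bf QCA} is an automorphism of $\Mat(X,q)$ in this sense. A {\bf layer} is a family of unitary gates with disjoint supports of bounded diameter, acting by conjugation, and a {\bf circuit} is a finite product of layers. Factor each site into qudits of prime dimension. A {\bf shift} is an isomorphism induced by a bijection of these qudits with bounded displacement.

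We need some auxiliary spaces. For $0\le j\le d$ and $m\ge0$, let $X_j^m$ be the set of points $(x,y)\in\ZZ^d\times\ZZ^m$ with the $\ell_\infty$-distance, except that points differing in one of $x_{j+1},\dots,x_d$ are infinitely far apart. Put $X_j=X_j^0$. Thus $X_d$ is the usual lattice, and $X_0$ consists of isolated points. An invertible subalgebra or isomorphism on $X_j^m$ is a family of such objects on copies of $\ZZ^{j+m}$ with a common spread, so the facts above apply. We call the $y$-axes {\bf free}, and $X\times\ZZ$ denotes $X$ with one more free axis.

\begin{definition}
Local dimension assignments, subalgebras, isomorphisms, and layers on $X_j^m$ are {\bf admissible} if they obey the condition of one of the following regimes, chosen in advance.
\begin{enumerate}
\item {\bf Bounded}: $\sup_x q(x,y)<\infty$ for each $y$.
\item {\bf Finite type}: for each $r$, the restriction to the cylinder $(x+[-r,r]^d)\times\ZZ^m$, translated by $-x$, takes finitely many values as $x$ ranges over $\ZZ^d$.
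\item {\bf Periodic}: the object is invariant under translation of $x$ by $L\ZZ^d$ for some $L\ge1$.
\end{enumerate}
A {\bf net} is an admissible invertible subalgebra, and a {\bf matrix net} is a net of the form $\Mat(X,q)$. Nets and admissible isomorphisms form a symmetric monoidal groupoid $\Net(X)$ under $\otimes$. We write $\QCA(\ZZ^d,p)$ for the group of admissible QCA of $\Mat(X_d,p)$ with constant $p$, and $\Circ(\ZZ^d,p)$ for the subgroup generated by admissible layers.
\end{definition}

In the bounded regime, $\QCA(\ZZ^d,p)$ is the group of all QCA. If $d=0$ there is no condition in any regime. We then write $E^m$ for the space; this is the setting of~\cite{Haah}.

From now on everything is admissible. Because nets are locally generated, a commutant, image, composite, or inverse is determined on a cylinder by the given data on a larger cylinder, so these operations preserve admissibility. Every choice we make will depend only on such local data and on the position modulo a large integer. For instance, commuting gates of bounded diameter, boundedly many at each site, can be sorted in this way into finitely many layers. It follows that circuits form a normal subgroup.

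Moving qudits a bounded distance replaces a net by an isomorphic one. In particular, we regard a net on a slab of finite thickness as a net on a single sheet. For commuting unital $*$-subalgebras $C,D$ of $A$, we write $A=C\otimes D$ if multiplication is bijective and its inverse has bounded spread.

\begin{lemma}\label{lem:factor}
Let $A\subseteq\Mat(X,q)$ be invertible, and let $U\subseteq X$.
\begin{enumerate}
\item[(i)] If $A=C\otimes D$, then $C$ and $D$ are invertible, and each is the commutant of the other in $A$.
\item[(ii)] If $A\supseteq\Mat(U)$, then $A=\Mat(U)\otimes(A\cap\Mat(X\setminus U))$.
\item[(iii)] If $A\subseteq\Mat(U)$, then $A$ is invertible in $\Mat(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every operator decomposes locally into elements of $C$ and of $DA'\subseteq C'$. So $C$ is invertible and has trivial center, and its commutant in $C\otimes D$ is $D$. The same holds with $C$ and $D$ exchanged. (ii) This is~\cite[3.3]{Haah}. (iii) Apply the normalized partial trace over $X\setminus U$ to the decomposition of an element of $\Mat(U)$. This map is $A$-bilinear, so it preserves $A'$, and it does not enlarge supports.
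\end{proof}

\section{Spectrum of Brauer groups}\label{sec:brauer}

Group completion assigns a connective spectrum $K(\cS)$ to a symmetric monoidal groupoid $\cS$~\cite{Segal}. It preserves finite products and filtered colimits, and it takes monoidal natural isomorphisms to homotopies. In all our groupoids $\Aut(A)\to\Aut(A\otimes B)$ is injective. We use three standard facts.
\begin{enumerate}
\item[(K1)] $K_0(\cS)$ is the Grothendieck group, and $K_1(\cS)=\varinjlim_A\Aut(A)^{\rm ab}$~\cite[IV.4.8.1]{Weibel}.
\item[(K2)] Let $\cS\subseteq\cT$ be full, monoidal, and cofinal, meaning that each object of $\cT$ is a tensor factor of one in $\cS$. Then $K_i(\cS)\to K_i(\cT)$ is bijective for $i\ge1$ and injective for $i=0$~\cite[IV.4.11]{Weibel}.
\item[(K3)] For a monoidal inclusion $\cS\subseteq\cT$, let $\langle\cS,\cT\rangle$ be the category with the objects of $\cT$ in which a morphism $A\to B$ is an isomorphism class of pairs $(C\in\cS,\ C\otimes A\cong B)$. The cofiber of $K(\cS)\to K(\cT)$ is the group completion of an $E_\infty$-space whose underlying space is naturally the classifying space of $\langle\cS,\cT\rangle$; cf.~\cite{Thomason}.
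\end{enumerate}
To recall the reason for (K3), group completion is a left adjoint, and the cofiber in $E_\infty$-spaces is the bar construction for the action of $\cS$ on $\cT$. This bar construction is equivalent to the nerve of $\langle\cS,\cT\rangle$ because the pairs above have no nontrivial automorphisms.

Put $K(X)=K(\Net(X))$. Call $\Mat(X,q)$ {\bf standard} if $q$ depends only on $y$. Standard nets are cofinal, since $A\otimes A'\cong\Mat(X,q)$ and the numbers $q(x,y)$ have a common multiple for each $y$.

\begin{lemma}\label{lem:K1}
A QCA $\alpha$ of a standard net is zero in $K_1(X)$ if and only if $\alpha\otimes\id$ is a circuit on some larger standard net.
\end{lemma}

\begin{proof}
Every unitary matrix is a commutator up to a phase, so every layer is a commutator of two layers. Conversely, the sitewise swap is a layer, so $\alpha\otimes\id$ and $\id\otimes\alpha$ agree modulo circuits~\cite{ANW}. Hence $\alpha\otimes\id$ commutes with any $\beta\otimes\id$ modulo circuits. Now use (K1).
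\end{proof}

Let $\cS_+$, $\cS_-$, and $\cS_0=\Net(X)$ be the full subgroupoids of $\Net(X\times\ZZ)$ in which all qudits lie on $n\ge0$, $n\le0$, and $n=0$, respectively, where $n$ is the new free coordinate.

\begin{lemma}\label{lem:swindle}
$K(\cS_+)\simeq K(\cS_-)\simeq0$.
\end{lemma}

\begin{proof}
For $A\in\cS_+$, let $\Phi(A)$ be the tensor product of the translates of $A$ by $1,2,3,\dots$ along the new axis. This is a net, because the axis is free. Translation by one step is a monoidal natural isomorphism $A\otimes\Phi(A)\cong\Phi(A)$. So $\id+\Phi_*=\Phi_*$ on homotopy groups. The other case is symmetric.
\end{proof}

The square of inclusions $\cS_0\subseteq\cS_\pm\subseteq\Net(X\times\ZZ)$ therefore gives a natural map $\Sigma K(X)\to K(X\times\ZZ)$.

\begin{proposition}[cf.~\cite{JY,Lud}]\label{prop:deloop}
This map is an isomorphism on $\pi_i$ for $i\ge1$.
\end{proposition}

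\begin{proof}
Let $\cT\subseteq\Net(X\times\ZZ)$ consist of the nets isomorphic to a matrix net tensored with an object of $\cS_-$. Let $\cT_+\subseteq\cS_+$ consist of those isomorphic to a matrix net tensored with an object of $\cS_0$. Both full subgroupoids are cofinal, so $K(\cT_+)\simeq0$. By (K2) and (K3), it suffices to show that
\[
\langle\cS_0,\cT_+\rangle\longrightarrow\langle\cS_-,\cT\rangle
\]
is a homotopy equivalence. By Quillen's Theorem~A~\cite[IV.3.7]{Weibel}, this follows if the comma category over each $B=\Mat(X\times\ZZ,q)\otimes D$, with $D\in\cS_-$, is contractible.

By~\ref{lem:factor}(i), a morphism in either category is determined by the underlying embedding of algebras. So the comma category is a preorder. For $r\ge0$ let $M_{>r}\subseteq B$ be the matrix net on the sites with $n>r$. Its commutant in $B$ is isomorphic to an object of $\cS_-$, so $M_{>r}\to B$ belongs to the preorder.

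Let $\phi:C\otimes A\to B$ be any element, with $A\in\cT_+$, $C\in\cS_-$, and spread $\ell$. For $r\ge\ell$ the algebra $M_{>r}$ commutes with $\phi(C)$, and hence lies in $\phi(A)$. By~\ref{lem:factor}, $\phi(A)=M_{>r}\otimes N$, where $N$ is a net on the slab $-\ell\le n\le r$. Thus $N$ is isomorphic to an object of $\cS_0$, and $M_{>r}$ precedes $A$ in the preorder. Any two elements therefore have a common lower bound, and the preorder is contractible.
\end{proof}

Define the nonconnective spectrum $\KK(X)=\varinjlim_m\Sigma^{-m}K(X\times\ZZ^m)$. By~\ref{prop:deloop}, its connective cover is $K(X)$, and
\begin{equation}\label{eq:negative}
\pi_{1-m}\KK(X)=K_1(X\times\ZZ^m)\qquad(m\ge0).
\end{equation}

\begin{definition}
The {\bf Brauer group} $\Br_P(\ZZ^k)$ is the group of nets on $E^k$ under $\otimes$, where two nets are identified if they become isomorphic after each is tensored with a matrix net. When $P$ contains all primes, this is the group of~\cite{Haah}.
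\end{definition}

For $k\ge1$ a matrix net on $E^k$ is a product of two nets on half spaces, and so it vanishes in $K_0$ by~\ref{lem:swindle}. Hence
\begin{equation}\label{eq:coeff}
K_0(E^k)=\Br_P(\ZZ^k)\quad(k\ge1),\qquad K_0(E^0)=\ZZ^{(P)},\qquad K_1(E^0)=0 .
\end{equation}
We will also use that an invertible subalgebra on $\ZZ$ of spread $\ell$ is generated by commuting full matrix algebras supported on the intervals $[50\ell i-49\ell,50\ell i+49\ell]$, $i\in\ZZ$. This is~\cite[B.4 and the proof of B.5]{Haah}, following~\cite{FH}. The size of each matrix algebra divides the Hilbert space dimension of its interval. In particular, $\Br_P(\ZZ)=0$.

\section{Boundary algebras at all cuts}\label{sec:boundary}

Let $M$ be a standard net, and let $n$ be a coordinate along which distances are finite. Write $M_I$ for the part of $M$ on the sheets with $n\in I$. Let $\alpha$ be a QCA of $M$ with spread $c\ge1$. By~\cite[3.4, 3.6, 3.8]{Haah}, or by~\ref{lem:factor}, there are invertible {\bf boundary algebras} $B_n=B_n(\alpha)$ such that
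\begin{equation}\label{eq:boundary}
\alpha(M_{\le n})=M_{\le n-c}\otimes B_n,\qquad \alpha(M_{>n})=B_n'\otimes M_{>n+c},\qquad B_n\otimes B_n'=M_{(n-c,n+c]} .
\end{equation}
Let $\beta$ be another QCA with spread $c$. Applying $\alpha$ to $M_{\le n+1}=M_{\le n}\otimes M_{n+1}$ and to $\beta(M_{\le n})$ gives
\begin{equation}\label{eq:relations}
M_{n+1-c}\otimes B_{n+1}\cong B_n\otimes M_{n+1},\qquad B_n(\alpha\beta)\cong B_{n-c}(\alpha)\otimes B_n(\beta),
\end{equation}
where $B_n(\alpha\beta)$ is formed with $2c$. All spreads here are bounded independently of $n$. Put
\[
b_n(\alpha)=[B_n]-[M_{(n-c,n]}].
\]
This is unchanged if we enlarge $c$ or add ancillas, and~\eqref{eq:relations} says that $b_{n+1}=b_n$ and $b_n(\alpha\beta)=b_{n-c}(\alpha)+b_n(\beta)$.

Let $A=\bigotimes_nA_n$ be a net with $A_n$ on sheet $n$. A {\bf pump} is an automorphism $\theta$ of $A$ with $\theta(A_n)=A_{n+1}$ for all $n$. Extended by the identity to a standard net, it maps $M_{\le n}$ onto $M_{\le n}\otimes A_{n+1}$. So
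\begin{equation}\label{eq:pump}
b_n(\theta)=[A_{n+1}] .
\end{equation}

Along a free axis one cut suffices. For $A\in\Net(X)$, let $\Pi A\in\Net(X\times\ZZ)$ have a copy of $A$ on each sheet, and let $\tau$ be its translation by one step.

\begin{proposition}[cf.~\cite{Haah,Lud}]\label{prop:free}
The map $b_0:K_1(X\times\ZZ)\to K_0(X)$ is an isomorphism. Its inverse sends $[A]$ to the class of $\tau$ on $\Pi A$.
\end{proposition}

\begin{proof}
By~\eqref{eq:pump} we need only injectivity. If $b_0(\alpha)=0$, then after adding matrix nets on sheets $0$ and $1$ we have $B_0\cong M_{(-c,0]}$ and $B_0'\cong M_{(0,c]}$. The product of these isomorphisms is a QCA $\gamma$ of the slab, and $\gamma\alpha$ preserves both $M_{\le0}$ and $M_{>0}$. By~\ref{lem:swindle}, $[\gamma]=[\gamma\alpha]=0$.
\end{proof}

Along the other axes~\ref{lem:swindle} is unavailable, and we use all cuts together. Fix $j<d$ and $m$, and put
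\[
Y=X_{j+1}^m,\qquad Y'=X_j^m,\qquad n=x_{j+1}.
\]
Thus $Y'$ is the disjoint union of the sheets of $Y$. Let $t$ be the functor that translates by one step in $n$. The family $(B_n)_n$, with $B_n$ placed on sheet $n$, is a net on $Y'$, and~\eqref{eq:relations} gives isomorphisms on $Y'$. So the family $(b_n)_n$ defines a homomorphism
\[
\partial:K_1(Y)\to K_0(Y')^t
\]
into the $t$-invariants.

The inclusion $\Net(Y')\to\Net(Y)$ comes with a monoidal natural isomorphism $\tau:A\to tA$ in $\Net(Y)$, given by translation. Together they define a map from the homotopy orbits of $t$,
\[
\mu:K(Y')_{h\ZZ}=\operatorname{cofiber}(1-t)\longrightarrow K(Y).
\]
In the infinite loop space of $K(Y')_{h\ZZ}$, each net $A$ is joined to $tA$ by a canonical path, which $\mu$ sends to $\tau$.

\begin{lemma}\label{lem:coinv}
The map $K_1(Y')/(1-t)\to K_1(Y)$ is injective.
\end{lemma}

\begin{proof}
Let $\beta=\bigotimes_n\beta_n$ be a QCA on $Y'$ that vanishes in $K_1(Y)$. After adding ancillas, it equals a circuit $C$ on $Y$. Let $c$ exceed the depth times the maximal gate diameter. Let $C_I$ be the circuit obtained by keeping only the gates inside the slab $I$.

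For $L>4c$, the circuit $C_{(n,n+L]}$ agrees with $\beta$ on the sheets in $(n+c,n+L-c]$. So it preserves the algebra of the remaining sheets. These form two slabs that are more than $c$ apart, so it preserves each of them. Thus
\[
C_{(n,n+L]}=\lambda_n\otimes\beta_{n+c+1}\otimes\dots\otimes\beta_{n+L-c}\otimes\rho_{n+L},
\]
where $\lambda_n$ acts on $M_{(n,n+c]}$, $\rho_n$ acts on $M_{(n-c,n]}$, and neither depends on $L$. The family $(C_{(n,n+L]})_n$ is a circuit on $Y'$. Hence $[\lambda]+(L-2c)[\beta]+[\rho]=0$ in $K_1(Y')/(1-t)$. Subtract this equation for $L$ from the one for $L+1$.
\end{proof}

\begin{lemma}\label{lem:moves}
The map $\mu$ is surjective on $\pi_1$.
\end{lemma}

\begin{proof}
Call an isomorphism a \emph{move} if it is an isomorphism on $Y'$, or if it has the form $\id\otimes\tau^{\pm1}:A\otimes B\to A\otimes t^{\pm1}B$ for nets $A,B$ on $Y'$. Each move lifts to a path in the infinite loop space of $K(Y')_{h\ZZ}$. So it suffices to write a QCA $\alpha$ of $M$ as a composite of moves.

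We use a block decomposition as in~\cite{SW,GNVW}. For $w\ge2c$, \eqref{eq:boundary} gives
\[
\alpha\big(M_{(kw,(k+1)w]}\big)=B'_{kw}\otimes M_{(kw+c,(k+1)w-c]}\otimes B_{(k+1)w}.
\]
Do the following for all $k$ at once. Gather the slab $(kw,(k+1)w]$ on sheet $kw$ by translating tensor factors. Apply $\alpha$ there, as an isomorphism on $Y'$ onto a copy of the right side. Translate the last factor to sheet $(k+1)w$. On sheet $kw$, multiply $B_{kw}\otimes B'_{kw}$ into $M_{(kw-c,kw+c]}$. Finally, return each sheet of $M$ to its place. The composite is $\alpha$.
\end{proof}

The resulting sequence has the shape of the Pimsner--Voiculescu sequence~\cite{PV}.

\begin{theorem}\label{thm:exact}
In each of the three regimes, $\mu$ is an isomorphism on $\pi_1$, the group $K_1(Y)$ is generated by pumps, and the following sequence is exact:
\[
0\to K_1(Y')/(1-t)\to K_1(Y)\xrightarrow{\ \partial\ }K_0(Y')^t\to0 .
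\]
\end{theorem}

\begin{proof}
Put $G=\pi_1\big(K(Y')_{h\ZZ}\big)$. The cofiber sequence gives an exact sequence
\[
0\to K_1(Y')/(1-t)\to G\xrightarrow{\ \delta\ }K_0(Y')^t\to0 .
\]
A pump of $A$ has the form $\theta=\phi\tau$ for an isomorphism $\phi:tA\to A$ on $Y'$. The canonical path followed by $\phi$ is a loop $\langle\theta\rangle\in G$. It satisfies $\mu\langle\theta\rangle=[\theta]$ and, with the appropriate sign convention, $\delta\langle\theta\rangle=[A]$.

These loops generate $G$. Indeed, an element of $K_0(Y')^t$ is $[A]-[M]$ with $M$ standard. Since $tM=M$, we have $[tA]=[A]$, so $t(A\otimes N)\cong A\otimes N$ for some standard $N$. Thus $A\otimes N$ and $M\otimes N$ both carry pumps. Moreover, a QCA $\beta$ of a standard net on $Y'$ has class $\langle\beta\tau\rangle-\langle\tau\rangle$ in $G$.

Now~\eqref{eq:pump} shows that $\partial\mu=\delta$. So the kernel of $\mu$ on $G$ lies in $K_1(Y')/(1-t)$, and it is zero by~\ref{lem:coinv}. Surjectivity is~\ref{lem:moves}.
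\end{proof}

\begin{corollary}\label{cor:orbits}
In each regime, the maps $\mu$ compose to a map $\KK(X_0)_{h\ZZ^d}\to\KK(X_d)$ that is an isomorphism on $\pi_i$ for all $i\le1$.
\end{corollary}

\begin{proof}
The inclusion functor and $\tau$ preserve the half spaces of the free axes, and they commute strictly with translations in $x_{j+2},\dots,x_d$. So they induce a $\ZZ^{d-j-1}$-equivariant map $\KK(X_j)_{h\ZZ}\to\KK(X_{j+1})$. The group $\pi_1$ of homotopy orbits under $\ZZ$ depends only on the connective cover. Hence, by~\eqref{eq:negative}, the induced map on $\pi_{1-m}$ is that of~\ref{thm:exact} with $m$ free axes.

Homotopy orbits preserve connectivity, so they preserve the property of being an isomorphism on all $\pi_i$ with $i\le1$. Take orbits under $\ZZ^{d-j-1}$ and compose over $j$.
\end{proof}

\section{Removing ancillas}\label{sec:ancilla}

In this section $d\ge1$, and $P$ is the set of prime factors of an integer $p\ge2$.

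\begin{lemma}\label{lem:dilute}
Every class in $K_1(X_d)$ is represented in $\QCA(\ZZ^d,p)$. The class of a shift is represented by a shift.
\end{lemma}

\begin{proof}
The represented classes form a subgroup, so by~\ref{thm:exact} it suffices to treat a pump $\theta$ of $A=\bigotimes_nA_n\subseteq\Mat(X_d,p^a)$. Take $L\ge2a$, and let $A^{(i)}$ be the product of the $A_n$ with $n\equiv i\bmod L$. For $0\le i<L$, identify $A^{(i)}$ with $A^{(0)}$ by $\theta^i$, which has bounded spread. Then $\theta$ becomes the cyclic permutation of $L$ copies of $A^{(0)}$, followed by $\theta^L$ on one copy. An $L$-cycle is a product of $L-1$ transpositions, so
\[
[\theta]=\big[\theta^L|_{A^{(0)}}\big]+(L-1)\big[\text{swap of }A^{(0)}\otimes A^{(0)}\big].
\]
The right side is the class of an automorphism of $A^{(0)}\otimes A^{(0)}$. This net uses $2a$ qudits per site on every $L$-th sheet, and none elsewhere. Distribute these qudits over the $L$ sheets of each period. The net becomes an invertible subalgebra of $\Mat(X_d,p)$, and we extend the automorphism by the identity on the commutant.

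The boundary algebras of a shift are matrix nets. So the proof that pumps generate, and the argument just given, apply without change to the subgroupoid of matrix nets and shifts. This gives the second claim.
\end{proof}

\begin{lemma}[cf.~\cite{FHH}]\label{lem:remove}
If $\alpha\in\QCA(\ZZ^d,p)$ vanishes in $K_1(X_d)$, then $\alpha\in\Circ(\ZZ^d,p)$.
\end{lemma}

\begin{proof}
By~\ref{lem:K1}, $\alpha\otimes\id$ is a circuit $W$ with $a$ ancillas of dimension $p$ at each site. Let $D$ be its depth, let $w$ bound the gate diameters, and put $c=D(w+1)$. For a large integer $L$, let the \emph{height} $h(x)$ be the distance from $x_1$ to $L\ZZ$.

Schedule a gate $g$ of the $i$-th layer at time $\min h(\Supp g)+i(w+1)$. Overlapping gates keep their order, so $W$ is unchanged as an automorphism, and the depth is still finite. A qudit of height $k$ is now touched only at times in $[k,k+c]$.

For each height $k$ choose a set $J_k$ of $a$ heights in $(0,L/2)$, all differing from $k$ by more than $c$, such that $J_k\cap J_{k'}=\emptyset$ whenever $0<|k-k'|\le c$. A greedy choice works if $L$ is large. Each height in $(0,L/2)$ occurs on two sheets per period, and no height occurs on more. So we can assign to the ancillas of height $k$, periodically and within distance $L$, distinct physical qudits with heights in $J_k$. Call these their \emph{hosts}.

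We treat the heights $k$ in increasing order. Write $W=W_3W_2W_1$, where $W_2$ consists of the gates at times in $[k,k+c]$. The ancillas of height $k$ are fixed pointwise by $W$, $W_1$, and $W_3$, and hence by $W_2$. By the choice of the sets $J_k$, no gate of $W_2$ touches their hosts, even after the earlier steps. So $W_2$ commutes with the swap $\sigma$ of these ancillas with their hosts. Conjugate every gate of $W_2$ by $\sigma$. This does not change $W$, and no gate touches the ancillas of height $k$ any more. After finitely many steps the circuit touches no ancilla.
\end{proof}

\begin{theorem}\label{thm:ancilla}
In each of the three regimes, $\QCA(\ZZ^d,p)/\Circ(\ZZ^d,p)\to K_1(X_d)$ is an isomorphism.
\end{theorem}

\begin{proof}
Combine~\ref{lem:K1}, \ref{lem:dilute}, and~\ref{lem:remove}.
\end{proof}

\section{Classification modulo circuits}\label{sec:class}

We now work in the finite type or the periodic regime. Let $R$ be the group of bounded, respectively periodic, functions $\ZZ^d\to\ZZ$, and put
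\[
H_k=H_k(\ZZ^d;R).
\]
This is the homology of the complex of chains on the unit cubical grid of $\RR^d$ with bounded, respectively periodic, integer coefficients. In the first case it is the uniformly finite homology of~\cite{BW}.

\begin{lemma}\label{lem:homology}
We have $H_d=\ZZ$, and $H_k$ is a rational vector space for $k<d$. In the periodic regime $H_k=\QQ^{\binom dk}$ for $k<d$, and this group embeds in the group $H_k$ of the finite type regime.
\end{lemma}

\begin{proof}
A $d$-cycle has constant coefficients, so $H_d=\ZZ$.

The periodic group is the direct limit of $H_k(\RR^d/L\ZZ^d;\ZZ)$ under pullback of chains. In the basis of coordinate subtori, passing from $L$ to $NL$ is multiplication by $N^{d-k}$. This gives $\QQ^{\binom dk}$. For the embedding, use an invariant mean on $\ZZ^d$ to average the coefficients of the cells parallel to each coordinate $k$-plane. This kills boundaries of bounded chains, and it sends the basis above to $L^{k-d}$ times the standard basis of $\RR^{\binom dk}$.

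Reduction modulo $N$ maps the bounded chains onto all chains with coefficients in $\ZZ/N$. The latter compute the locally finite homology of $\RR^d$, which is $\ZZ/N$ in degree $d$ and zero otherwise. Since $H_d\to\ZZ/N$ is onto, the long exact sequence shows that multiplication by $N$ is bijective on $H_k$ for $k<d$.
\end{proof}

A net or isomorphism on $X_0^m$ is a finitely valued, respectively periodic, family of nets or isomorphisms on $E^m$, indexed by $\ZZ^d$. So $\Net(X_0^m)$ is the filtered colimit of the finite products $\Net(E^m)^{\mathcal P}$ over the finite, respectively finite periodic, partitions $\mathcal P$ of $\ZZ^d$. Consequently there is a $\ZZ^d$-equivariant equivalence
\begin{equation}\label{eq:family}
\KK(X_0)\simeq F\wedge\KK(E^0),\qquad F=\varinjlim_{\mathcal P}\ \prod_{\mathcal P}\Sph ,
\end{equation}
where $\Sph$ is the sphere spectrum and $\ZZ^d$ acts only on $F$. This is the only step that is unavailable in the bounded regime.

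The constant families give an equivariant map $\Sph\to F$, and $\Sph_{h\ZZ^d}=(\Sph^0\vee\Sph^1)^{\wedge d}$ is the suspension spectrum of the torus with a disjoint base point. Restricting to its top summand, we obtain $s:\Sph^d\to F_{h\ZZ^d}$.

\begin{lemma}\label{lem:split}
The map $s$ is split injective. Its cofiber is $V\simeq\bigvee_{k<d}\Sigma^k\mathbb M(H_k)$, where $\mathbb M(H)$ is the Moore spectrum of $H$.
\end{lemma}

\begin{proof}
The spectrum $F$ is connective, with homology $R$ in degree $0$ and none elsewhere. So $F_{h\ZZ^d}$ has homology groups $H_k$, and $s$ is an isomorphism on $H_d$. By~\ref{lem:homology}, $V$ is a connective spectrum whose homology groups are rational vector spaces. It is therefore rational, and a rational spectrum is a wedge of shifted Moore spectra. In particular, $V$ has a cell structure of dimension at most $d$. Hence the connecting map $V\to\Sph^{d+1}$ is null.
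\end{proof}

Forgetting admissibility gives a map $f:\KK(X_d)\to\KK(E^d)$. For $d\ge2$, by~\ref{prop:free}, its effect on $\pi_1$ is to take a QCA to the Brauer class of its boundary algebra.

\begin{lemma}\label{lem:top}
The composite
\[
\Sph^d\wedge\KK(E^0)\xrightarrow{\ s\ }F_{h\ZZ^d}\wedge\KK(E^0)\longrightarrow\KK(X_d)\xrightarrow{\ f\ }\KK(E^d)
\]
is an isomorphism on $\pi_1$.
\end{lemma}

\begin{proof}
A net on $X_j$ that is constant in $x_{j+1},\dots,x_d$ is determined by one component, which is a net on $E^j$. On such nets the inclusion into $\Net(X_{j+1})$ is the functor $\Pi$, and $\tau$ is the translation of $\Pi A$. The pair $(\Pi,\tau)$ gives a map $(\Sph^0\vee\Sph^1)\wedge\KK(E^j)\to\KK(E^{j+1})$. Let $\varpi_j:\Sigma\KK(E^j)\to\KK(E^{j+1})$ be its restriction to $\Sph^1$. The composite in the statement is
\[
\varpi_{d-1}\circ\Sigma\varpi_{d-2}\circ\dots\circ\Sigma^{d-1}\varpi_0 .
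\]
On $\pi_{1-m}$, the map $\varpi_j$ is $[A]\mapsto[\tau]$ from $K_0(E^{j+m})$ to $K_1(E^{j+1+m})$. By~\ref{prop:free}, each $\varpi_j$ is thus an isomorphism on $\pi_i$ for all $i\le1$, and so is the composite.
\end{proof}

\begin{theorem}\label{thm:main}
Let $d\ge2$, and let $P$ be any nonempty set of primes. In the finite type regime and in the periodic regime, the group of QCA on $\ZZ^d$ modulo circuits and ancillas is
\[
K_1(X_d)\;\cong\;\Br_P(\ZZ^{d-1})\;\oplus\;\big(H_1\otimes\ZZ^{(P)}\big)\;\oplus\;\bigoplus_{k=3}^{d-1}H_k\otimes\Br_P(\ZZ^{k-1}).
\]
The first component is the Brauer class of the boundary algebra, and the second summand consists of the classes of shifts. If $P$ is the set of prime factors of $p\ge2$, then the same statements hold for the group $\QCA(\ZZ^d,p)/\Circ(\ZZ^d,p)$, in which no ancillas are used.
\end{theorem}

When $P$ contains all primes, the Brauer groups in this formula are exactly those of~\cite{Haah}.

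\begin{proof}
By~\ref{cor:orbits}, \eqref{eq:family}, and~\ref{lem:split},
\[
K_1(X_d)\cong\pi_1\big(F_{h\ZZ^d}\wedge\KK(E^0)\big)\cong\pi_{1-d}\KK(E^0)\oplus\bigoplus_{k=0}^{d-1}H_k\otimes\pi_{1-k}\KK(E^0).
\]
There are no Tor terms, since each $H_k$ is torsion free. By~\eqref{eq:negative}, \ref{prop:free}, and~\eqref{eq:coeff}, the group $\pi_{1-k}\KK(E^0)$ is $0$ for $k=0$, is $\ZZ^{(P)}$ for $k=1$, and is $\Br_P(\ZZ^{k-1})$ for $k\ge2$. It vanishes for $k=2$. By~\ref{lem:top}, $f$ is an isomorphism on the first summand. So we still have an isomorphism if we replace the projection onto that summand by $f$.

The summand with $k=1$ is the image of the connective part
\[
\pi_1\big(K(X_0)_{h\ZZ^d}\big)=H_1\big(\ZZ^d;K_0(X_0)\big)=H_1\otimes\ZZ^{(P)} .
\]
Sorting its qudits by displacement, we can write any shift as a composite of on-site isomorphisms and unit translations of tensor factors. So a shift lifts to a loop in this group, and the class of the loop is the $1$-cycle that counts the qudits of each prime dimension crossing each edge.

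Conversely, every $1$-cycle is a difference of two with nonnegative coefficients, because constant $1$-chains are cycles. Given a nonnegative cycle, place the prescribed qudits at the tail of each edge and move them to its head. The cycle condition makes this a shift. So the summand consists exactly of the classes of shifts. The boundary algebra of a shift is a matrix net, so $f$ vanishes on this summand, and the change of projection does not affect it.

The last claim follows from~\ref{thm:ancilla} and~\ref{lem:dilute}.
\end{proof}

\begin{corollary}\label{cor:conseq}
Let $d\ge2$, and let $\alpha\in\QCA(\ZZ^d,p)$ in the finite type or the periodic regime. All circuits below use no ancillas.
\begin{enumerate}
\item[(i)] For $d=3$, $\alpha$ is the product of a circuit and a shift if and only if its boundary algebra is zero in $\Br_P(\ZZ^2)$.
\item[(ii)] The analogous statement holds for all $\alpha$ in dimension $d$ if and only if $\Br_P(\ZZ^k)$ is a torsion group for $2\le k\le d-2$.
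\item[(iii)] The classes with trivial boundary algebra form a rational vector space. In particular, such an $\alpha$ has roots of every order modulo circuits, and it is a circuit as soon as some positive power of it is.
\item[(iv)] A periodic QCA that is a circuit of finite type is a periodic circuit.
\end{enumerate}
\end{corollary}

\begin{proof}
Claims (i)--(iii) follow from~\ref{thm:main}, since $H_k$ is a nonzero rational vector space for $k<d$. For (iv), the inclusion of regimes commutes with $s$. It therefore maps the exact sequence
\[
0\to\Br_P(\ZZ^{d-1})\to K_1(X_d)\to\pi_1\big(V\wedge\KK(E^0)\big)\to0
\]
of the periodic regime to that of the finite type regime, by the identity on the left. The map between the two rational spectra $V$ is injective on homology by~\ref{lem:homology}, and hence is split injective. So the map in the middle is injective.
\end{proof}

In low dimensions we can also compare with arbitrary QCA and circuits.

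\begin{proposition}\label{prop:bounded}
The map from $\QCA(\ZZ^d,p)/\Circ(\ZZ^d,p)$ in the finite type regime to the same group in the bounded regime is bijective for $d=2$ and injective for $d=3$. In particular, a periodic QCA on $\ZZ^3$ that is a circuit with arbitrary gates is a periodic circuit.
\end{proposition}

\begin{proof}
In both regimes $K_1(X_0)=0$ and $K_0(X_0)=R\otimes\ZZ^{(P)}$, with $R$ the bounded functions. So the groups $\pi_1(K(X_0)_{h\ZZ^d})$ agree. The one-dimensional result quoted after~\eqref{eq:coeff} has uniform constants, so every net on $X_0^1$ is isomorphic to a matrix net. Hence $\pi_{-1}\KK(X_0)=K_0(X_0^1)=0$ in both regimes.

The cofiber of $K(X_0)\to\KK(X_0)$ thus has homotopy only in degrees at most $-2$, and its orbits under $\ZZ^d$ have homotopy only in degrees at most $d-2$. By~\ref{cor:orbits}, in both regimes the map $H_1\otimes\ZZ^{(P)}\to K_1(X_d)$ is bijective for $d=2$ and injective for $d=3$. The Brauer class of the boundary algebra is defined in both regimes, so the claims follow from~\ref{thm:ancilla}, \ref{thm:main}, and~\ref{cor:conseq}(iv).
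\end{proof}

\begin{remark}
Torsion in the lower Brauer groups disappears from~\eqref{eq:main} because all periods are allowed. Suppose that only powers of a fixed $N\ge2$ are allowed as periods. Every auxiliary period above may be any sufficiently large integer, so \S\S\ref{sec:brauer}--\ref{sec:ancilla} apply. For $d=1$ the cofiber of $s$ is $\mathbb M(\ZZ[1/N])$, which has cells in dimensions $0$ and $1$, so $s$ splits. For general $d$, the spectrum $F_{h\ZZ^d}$ is the $d$-th smash power of $\Sph^1\vee\mathbb M(\ZZ[1/N])$. Hence~\ref{thm:main} holds in this regime with $H_k=\ZZ[1/N]^{\binom dk}$, and torsion prime to $N$ survives.
\hfill$\square$
\end{remark}

\section{Discussion}\label{sec:discussion}

We have determined what the Brauer class of a boundary algebra forgets about a QCA on a fixed lattice of qudits, when the QCA has finitely many local rules~(\ref{thm:main}). Three questions remain.

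First, for QCA with infinitely many local rules and $d\ge3$ we have proved~\ref{thm:exact}, \ref{cor:orbits}, and~\ref{thm:ancilla}, but not the formula~\eqref{eq:main}. What is missing is~\eqref{eq:family} in degrees at most $-2$. It would say that invertible subalgebras of given spread and given local dimensions fall into finitely many Brauer classes, with uniform bounds on the equivalences. This is close to the question at the end of~\cite[App.~A]{Haah}, whether nearby QCA have the same Brauer class, and we do not settle it.

Second, we do not know whether $\Br_P(\ZZ^k)$ embeds in the Brauer group formed with all primes when $k\ge2$. For example, qutrit ancillas might trivialize a qubit QCA that no qubit ancillas can.

Third, we have not computed the Brauer groups themselves. The two-dimensional group is known to be nonzero~\cite{Yang3d,KLH3F}. By~\ref{cor:conseq}(ii), whether these groups are torsion decides whether the boundary algebra is a complete invariant modulo circuits and shifts in every dimension.

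\end{document}
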